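# The Auslander algebras of finite triangulated categories: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanihara proved that the Auslander algebras of triangulated categories with finitely many indecomposables are the twisted 3-periodic algebras. We classify these algebras over every algebraically closed field, by quivers and relations and without repetition. In characteristic 0 or at least 7, only mesh algebras occur. There are exactly three further connected algebras in characteristic 5 and eleven in characteristic 3. In characteristic 2 there are fifteen of type E and explicit series of types A and D. It follows that the periodicity conjecture holds for twisted period 3 over perfect fields.

## 1. Introduction

Unless stated otherwise, $k$ is an algebraically closed field of characteristic $p\ge0$. Modules are right modules, and paths compose from left to right. A $k$-linear triangulated category is *finite* if it is Hom-finite, idempotent-complete, and has finitely many indecomposables. Its *Auslander algebra* is the endomorphism algebra of a basic additive generator. The category is *standard* if this algebra is the mesh algebra of its Auslander–Reiten quiver.

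### Known results

Over a perfect field, a connected non-simple finite-dimensional algebra $B$ is *twisted 3-periodic* if $\Omega^3(B/\operatorname{rad}B)\cong B/\operatorname{rad}B$. Equivalently, $\Omega^3_{B^e}B\cong{}_1B_\sigma$ for an automorphism $\sigma$. Such an algebra is self-injective [Ha, Cor. 2.2].

**Theorem** (Hanihara, Muro). *Let $B$ be a basic, connected, non-simple finite-dimensional algebra over a perfect field. Then $B$ is the Auslander algebra of a finite triangulated category if and only if it is twisted 3-periodic* [Ha, Thm. 1.2]. *In that case $\operatorname{proj}B$ has an algebraic triangulated structure, unique up to triangle equivalence* [Mu].

Jasso and Muro [JM] extended this to cluster tilting objects. These theorems do not determine which algebras occur. Hanihara's explicit bijection with mesh algebras [Ha, §3] assumes standardness, and Muro notes that the non-standard examples are not classified, even over algebraically closed fields [Mu, Introduction]. The following partial results are known.

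* Xiao–Zhu [XZ] and Amiot [Am] determined the possible quivers. Amiot proved standardness when the number of indecomposables exceeds the number of positive roots of the tree type.
* Białkowski, Erdmann and Skowroński constructed non-standard examples in characteristic 2 [BES1, ES]. They classified the deformed algebras of types $\mathbb L_n$ and $\mathbb C_n$ [BES2, BES3]. Socle deformations of preprojective algebras are classified in [B1].
* The traces on Dynkin preprojective algebras were computed in [MOV, Sch]. This implies rigidity of those algebras in good characteristic. Kaplan [Ka] showed that multiplicative and additive preprojective algebras differ exactly in bad characteristic. For the categories arising from simple singularities, see [TU].

### The result

Let $\Delta\neq A_1$ be a Dynkin diagram of type A, D or E, with Coxeter number $h$. Fix a bipartite colouring $\chi:\Delta_0\to\mathbb Z/2$. The quiver $\mathbb Z\Delta$ has vertices $(i,t)$ with $t\equiv\chi(i)$, and arrows $(i,t)\to(i',t+1)$ for adjacent $i,i'$.

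A *type* is a triple $(\Delta,\rho,\ell)$ with $\rho\in\operatorname{Aut}\Delta$, $\ell\geq1$ and $\chi\rho=\chi+\ell$. We take $\rho$ up to conjugacy. A type defines
$$g(i,t)=(\rho i,t+\ell),\qquad Q=\mathbb Z\Delta/\langle g\rangle .$$
For a vertex $v=(i,t)$ of $Q$, put $v^+=(i,t+2)$. Let $r_v$ be the sum of the paths of length two from $v$ to $v^+$. The *mesh algebra* is $A=kQ/(r_v)_v$.

In types D and E, the integer $\ell$ is even, and we write $\ell=2m$. Let $o$ be the branch vertex, and take $\chi(o)=0$. Let $x,y,z$ be the walks of length two from $o$ to $o$ along the three arms, in order of increasing arm length. If $\rho$ has order 2 in type D, we arrange that it swaps $x$ and $y$.

The following table defines a set $\mathcal J$ of positive integers and a walk $w_j$ in $\Delta$ for each $j\in\mathcal J$. In all cases not listed, $\mathcal J=\emptyset$.

| Type | $p$ | Condition for $j\in\mathcal J$ | $w_j$ |
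|---|---|---|---|
| $A_n$, $\rho\ne1$ | 2 | $j$ odd, $j\ell\le n-3$ | a straight walk of length $j\ell+2$ from a vertex $i$ to $\rho i$ |
| $D_n$, with $\rho=1$ and $m$ odd, or $\rho$ of order 2 and $m$ even | 2 | $j$ odd, $jm\le n-3$ | $xyxy\cdots$ with $jm+1$ letters |
| $E_6,E_7,E_8$, $\rho=1$ | 2 | $jm$ in $\{1\}$, $\{1,3,7\}$, $\{1,3,7,13\}$ respectively | $(xy)^{(jm+1)/2}$ |
| $E_6,E_7,E_8$, $\rho=1$ | 3 | $jm$ in $\{2\}$, $\{2\}$, $\{2,8\}$ respectively | $(xy^2)^{(jm+1)/3}$ |
| $E_8$ | 5 | $jm=4$ | $xyxy^2$ |
| $E_6$, $\rho\ne1$ | 2 | $j=1$, and $m=1$ or $4$ | $yz$ or $yzyzy$ respectively |
| $E_6$, $\rho\ne1$ | 3 | $j=2$, $m=1$ | $xy^2$ |

The walk $w_j$ has length $j\ell+2$ and goes from some $i$ to $\rho^ji$. Choose a lift to $\mathbb Z\Delta$. Its image in $Q$, again written $w_j$, goes from a vertex $v$ to $v^+$. Let $A^{(j)}$ be obtained from the presentation of $A$ by replacing this one relation $r_v$ by $r_v+w_j$, and setting all paths of length $h$ equal to zero.

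**Theorem A.** *Up to isomorphism, the connected non-simple Auslander algebras of finite triangulated categories over $k$ are exactly the algebras*
$$A\quad\text{and}\quad A^{(j)}\ \ (j\in\mathcal J),$$
*as $(\Delta,\rho,\ell)$ runs through all types. No two of them are isomorphic.*

**Corollary B.**

1. *If $p=0$ or $p\ge7$, every finite triangulated category over $k$ is standard. For $p=5$ and $p=3$, there are exactly $3$ and $11$ connected Auslander algebras of non-standard categories, respectively.*
2. *The assignment $B\mapsto\operatorname{proj}B$ is a bijection from the list in Theorem A to the triangle equivalence classes of finite algebraic triangulated categories with connected non-simple Auslander algebra.*
3. *There are only finitely many Auslander algebras with a given number of simple modules. All are defined over the prime field.*

**Corollary C.** *Let $B$ be a basic, connected, non-simple finite-dimensional algebra over a perfect field $K$. Then $B$ is twisted 3-periodic if and only if every block of $B\otimes_K\overline K$ is Morita equivalent to an algebra in Theorem A. In that case $B$ is periodic: $\Omega_{B^e}^NB\cong B$ for some $N>0$.*

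Thus Hanihara's criterion becomes an explicit list, and the standardness hypothesis disappears from his bijection. To my knowledge, both the classification and standardness in characteristic zero are new. Periodicity in positive characteristic is treated in [BES1, ES]. The periodicity assertion fails for twisted period 4, by Enomoto's counterexample [En]. We do not classify possible non-algebraic triangulations of these linear categories; see [DM] for that question.

The rigidity statements for $\mathbb E_6$ and $\mathbb F_4$ in [B2] concern presentations of a prescribed form. Theorem A shows that they do not extend to all twisted 3-periodic algebras with those quivers when $p=2,3$. For $E_6$, compare [Ka].

Section 2 presents every Auslander algebra as a deformation of a mesh algebra. Section 3 computes the first-order deformations. Section 4 shows that a deformation is determined by the weight of its first non-trivial term.

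## 2. Presentations

We use two standard results.

**(F1)** [XZ], [Am, §§2, 4]. A connected Auslander–Reiten quiver of a finite triangulated category, if it has an arrow, is the translation quiver $Q$ of a unique type. All its arrows have multiplicity one.

**(F2)** Over any field, grade $A$ by path length. Then $A_d=0$ for $d>h-2$, and $e_vA_{h-2}$ is the simple socle of $e_vA$. There is a permutation $v\mapsto v'$ and there are graded exact sequences
$$0\to S_{v'}\to e_{v^+}A\to\bigoplus_{v\to w}e_wA\to e_vA\to S_v\to0,$$
whose first four terms are generated in degrees $h,2,1,0$. See [BBK, §4] for preprojective algebras. The general case follows through the common covering $\mathbb Z\Delta$.

Let $\Lambda$ be the completed path algebra of $Q$, with arrow ideal $J$. For a family $f=(f_v)$ with $f_v\in e_vJ^3e_{v^+}$, let $A_f$ be the quotient of $\Lambda$ by the closed ideal generated by the elements $r_v+f_v$.

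**Proposition 1.** (a) *Over any field, $A_f$ is twisted 3-periodic, and $\operatorname{gr}A_f=A$ for the radical filtration.*

(b) *Over $k$, every basic, connected, non-simple twisted 3-periodic algebra is isomorphic to some $A_f$. Its type is unique.*

*Proof.* (a) Write $B=A_f=\Lambda/\mathfrak a$. The algebra $\operatorname{gr}B$ is a quotient of $A$, so $\operatorname{rad}^{h-1}B=0$. For the reverse dimension bound we use the Golod–Shafarevich–Vinberg argument. We have
$$e_vJ=\bigoplus_{\alpha:v\to w}\alpha\Lambda,\qquad e_v\mathfrak a=(r_v+f_v)\Lambda+\sum_{\alpha:v\to w}\alpha\mathfrak a .$$
Hence the sequence
$$e_{v^+}B\to\bigoplus_{v\to w}e_wB\to e_vB\to S_v\to0 \tag{1}$$
is exact. It remains exact when its first three terms are reduced modulo $J^{d-1}$, $J^d$ and $J^{d+1}$ respectively. Put $b_d(v)=\dim e_vB/e_v\operatorname{rad}^{d+1}B$, with $b_d=0$ for $d<0$. Then
$$b_d(v)-\sum_{v\to w}b_{d-1}(w)+b_{d-2}(v^+)\ge1\qquad(d\ge0).$$
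By (F2), equality holds for $B=A$ and $d<h$.

Let $C$ be the adjacency matrix of $Q$, and $P$ the matrix of $v\mapsto v^+$. By (F2), the series $(1-Cs+Ps^2)^{-1}$ agrees modulo $s^h$ with the matrix Hilbert series of $A$. Its coefficients are therefore non-negative in that range. Multiplying the generating series of the inequalities by it gives $b_{h-1}(v)\ge\dim e_vA$. Thus $\operatorname{gr}B=A$.

Counting composition factors in (1) now gives $\Omega^3S_v\cong S_{v'}$.

(b) Let $B$ be such an algebra. By Hanihara's theorem and (F1), its quiver is some $Q$. The Auslander–Reiten triangles give exact sequences (1) in which all components of the first two maps are irreducible. We may take the second map to be given by the arrows. The relations of $B$ are then generated by elements
$$\sum_{\alpha:v\to w}\lambda_\alpha\,\alpha\alpha'+(\text{terms in }e_vJ^3e_{v^+}),\qquad\lambda_\alpha\in k^\times,$$
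where $\alpha':w\to v^+$ is the unique arrow.

Rescaling arrows and relations changes $\lambda$ through the homomorphism of tori
$$(k^\times)^{Q_1}\times(k^\times)^{Q_0}\to(k^\times)^{Q_1},\qquad(s,\mu)\mapsto(s_\alpha s_{\alpha'}\mu_{\operatorname{source}\alpha})_\alpha .$$
Suppose a character $(n_\alpha)$ is trivial on its image. Then $n_{\alpha'}=-n_\alpha$, and the $n_\alpha$ with a given source sum to zero. Lifting to $\mathbb Z\Delta$, we see that $n$ is a flow on the tree $\Delta$ with zero divergence. Hence $n=0$. The homomorphism is therefore surjective, and we can make every $\lambda_\alpha$ equal to $1$.

The algebra determines $Q$, and it determines $v^+$ as the top of $\Omega^2S_v$. Uniqueness follows from (F1). ∎

## 3. First-order deformations

The lengths of parallel paths in $Q$ differ by multiples of $\ell$. For $j\ge1$, put
$$X_j=\bigoplus_v e_vA_{j\ell+2}e_{v^+}.$$
Suppose a derivation $D:kQ\to A$ kills the vertices and sends each arrow to a combination of parallel paths of length $j\ell+1$. Put $\partial D=(Dr_v)_v\in X_j$, and define $H_j=X_j/\operatorname{im}\partial$. We call $j$ the *weight*. For $j\in\mathcal J$, let $c_j\in X_j$ have $w_j$ as its only component.

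**Proposition 2.** *If $j\in\mathcal J$, then $H_j$ is one-dimensional with basis $[c_j]$. Otherwise $H_j=0$.*

The proof occupies this section. The untwisted traces occurring below are known [MOV, Sch]. We recompute them because we need their values.

### 3.1. Reduction to twisted traces

Let $\Pi$ be the mesh algebra of type $(\Delta,1,2)$. It is the preprojective algebra, and its quiver $\overline\Delta$ is the double of $\Delta$. For an automorphism $\theta$ of an algebra, a *$\theta$-trace* is a linear form $T$ with $T(ww')=T(w'\theta(w))$. It has *degree $d$* if it is supported in degree $d$.

Fix $j$, and put $\theta=\rho^j$ and $d=j\ell+2$. Lifting paths to $\mathbb Z\Delta$ identifies a linear form on $X_j$ with a family of linear forms
$$T_t:\bigoplus_{\chi(i)\equiv t}e_i\Pi_de_{\theta i}\to k\quad(t\in\mathbb Z),\qquad T_{t+\ell}\circ\rho=T_t .$$
Each arrow of $\mathbb Z\Delta$ occurs in two mesh relations, once as the first factor and once as the second. Consequently, the form kills $\operatorname{im}\partial$ exactly when
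$$T_t(\beta w)=-T_{t+1}(w\,\theta(\beta)) \tag{2}$$
for all arrows $\beta$ and all paths $w$ for which the left side is defined. Applying (2) $d$ times gives
$$T_t(w)=(-1)^dT_{t+d}(\theta w)=(-1)^dT_{t+2}(w). \tag{3}$$
If $d$ is even or $p=2$, put $T=T_0\oplus(-T_1)$. We obtain
$$H_j^*\cong\{\theta\text{-traces }T\text{ of degree }d\text{ on }\Pi:\ T\rho=(-1)^\ell T\}. \tag{4}$$
This covers every case except $A_n$ with $\theta\ne1$ and $p\neq2$.

### 3.2. Type A

Suppose $\theta=1$. At an end vertex we have $e_1\Pi e_1=k$. A trace of positive degree therefore kills all cycles through that vertex, and factors through $\Pi(A_{n-1})$. By induction it is zero.

Suppose $\theta\ne1$, so that $\rho\ne1$ and $j$ is odd. By (F2) we may assume $d\le n-1$. Record a walk by its steps $\uparrow$ and $\downarrow$. Every word of length $d$ describes exactly one walk from a vertex $i$ to $\theta i$, since such a walk stays within distance $d/2$ of the midpoint of $\Delta$. The only relation between these words is ${\uparrow\downarrow}=-{\downarrow\uparrow}$.

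If $w$ contains $e$ letters $\uparrow$, then (2) gives
$$T_t({\uparrow}w)=-(-1)^eT_{t+1}({\downarrow}w)=(-1)^eT_{t+2}(w{\uparrow})=(-1)^{d-1}T_{t+2}({\uparrow}w).$$
The same holds with the two letters exchanged. Comparison with (3) shows that $H_j=0$ if $p\ne2$.

If $p=2$, the conditions say that $T$ is constant on words. The constant function is a $\rho$-invariant $\theta$-trace. This gives the first row of the table.

### 3.3. Reduction to the branch vertex

Now let $\Delta$ have type D or E, and put $s=d/2=jm+1\geq2$. For an arrow $\beta:i\to i'$ pointing away from $o$, let $\beta^*$ be $(-1)^{\chi(i)}$ times its reverse. The relations of $\Pi$ are the vertex components of
$$\omega=\sum_{\beta\text{ outward}}(\beta\beta^*-\beta^*\beta)=\sum_i(-1)^{\chi(i)}r_i .$$
Let $(n_x,n_y,n_z)$ be $(2,2,n-2)$ for $D_n$ and $(2,3,n-3)$ for $E_n$. Put
$$R=k\langle x,y,z\rangle/(x+y+z,\ x^{n_x},\ y^{n_y},\ z^{n_z}),$$
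with generators of degree one. The relations along the arms give a surjection $R\to e_o\Pi e_o$.

Let $\pi$ send a path to a word by replacing each outward arrow $\beta$ by the letter of its arm, and each $\beta^*$ by $1$.

**Lemma 3.** *Restriction identifies the $\theta$-traces of degree $2s$ on $\Pi$ with those $\theta$-traces of degree $s$ on $R$ that kill the $s$-th power of each $\theta$-fixed letter. The inverse is $T\mapsto T\pi$.*

*Proof.* A path meeting $o$ can be rotated to start at $o$. A path from $i$ to $\theta i$ that misses $o$ is a cycle in a fixed arm. It equals $L_i^s$, where $L_i$ is the loop $\beta^*\beta$ at $i$. Along a fixed arm, the identity $T((\beta\beta^*)^s)=T((\beta^*\beta)^s)$ moves such a power outward, and at the last vertex $L_i=0$. So $T$ kills these cycles and the $s$-th power of the letter of that arm. Thus restriction is injective and has the stated target.

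Conversely, let $T$ be such a trace on $R$. Then $T\pi$, evaluated on paths from vertices $i$ to $\theta i$, is a $\theta$-trace on $k\overline\Delta$. The map $\pi$ kills every relation except those at the ends of the arms. After rotation, it remains to consider $\beta^*\beta w$, where $w$ runs from the end $i$ of an arm to $\theta i$. Say this is the $x$-arm.

If $w$ meets $o$, the resulting word has the form $xw'\theta(x)^{n_x-1}$, which rotates to zero. If $w$ misses $o$, the arm is fixed and the word is $x^s$. In both cases $T$ vanishes. ∎

### 3.4. Type D

If $\rho$ has order 3, then $\Delta=D_4$, and only $j=m=1$ can contribute. We may assume $\theta x=y$. The space $R_2$ is spanned by $xy$, and $T(xy)=T(y^2)=0$.

Otherwise $\theta$ is the identity or swaps $x$ and $y$. We have
$$R=k\langle x,y\rangle/(x^2,y^2,(x+y)^{n-2}).$$
This vanishes in degrees $s>n-2$. For $s\le n-2$, it is spanned in degree $s$ by the two alternating words, whose sum is $(-z)^s$.

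Twisted rotation exchanges these two words if $\theta=1$ and $s$ is even, or if $\theta\ne1$ and $s$ is odd. Otherwise it sends both to zero. In the exchanging cases, the only remaining condition is $T(z^s)=0$, which says $2T=0$. The resulting trace for $p=2$ is $\rho$-invariant. Since $s=jm+1$ and $\theta=\rho^j$, this gives the second row.

### 3.5. Type E with $\theta=1$

Put $a=xy$ and $b=xy^2$, of degrees 2 and 3. A trace of degree $s$ on $k\langle x,y\rangle/(x^2,y^3)$ that kills $y^s$ is an arbitrary function on the cyclic words of degree $s$ in $a,b$.

Let $u_e$ be the sum of all words of degree $e$ in $a,b$. Then
$$x(x+y)^{e-1}x=u_ex,\qquad u_e=au_{e-2}+bu_{e-3}\quad(e\geq3).$$
A cyclic word in $x$ and $x+y$ that involves the first of these letters thus becomes a cyclic product of elements $u_e$. Since $u_2=a$ and $u_3=b$, the traces of Lemma 3 are the traces on
$$k\langle a,b\rangle/(u_e:e>n-3)$$
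that satisfy
$$T((x+y)^s)=\sum_N\operatorname{per}(N)\,T(N)=0. \tag{5}$$
Here $N$ runs through the cyclic words of degree $s$, and $\operatorname{per}(N)$ is the degree of the primitive root of $N$.

**Upper bounds for $E_8$.** The ideal is generated by
$$u_6=a^3+b^2,\qquad u_7=a^2b+aba+ba^2,\qquad u_8=a^4+ab^2+bab+b^2a .$$
The elements $u_6$, $u_8$ and $bu_7$ give successively
$$b^2=-a^3,\qquad bab=a^4,\qquad ba^2b=0.$$
In particular $a^3$ is central. Hence $ba^eb=\kappa_ea^{e+3}$, where $\kappa_e=-1,1,0$ for $e\equiv0,1,2\pmod3$ respectively.

It follows that $T$ is determined by one value $\tau$, namely $T(a^i)$ for even $s$ and $T(a^ib)$ for odd $s$. Rotating $ba^eba^{e'}$ gives
$$(\kappa_e-\kappa_{e'})\,T(a^{e+e'+3})=0. \tag{6}$$
By (F2), only $s\le14$ matters. The constraints are as follows.

| $s$ | Constraint | Reason |
|---|---|---|
| 2, 4 | $2\tau=0$ | (5) |
| 3, 5 | $s\tau=0$ | (5) |
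| 6 | $\tau=0$ | (5) reads $2\tau-3\tau=0$ |
| 7 | $7\tau=3\tau=0$ | (5) and $u_7$ |
| 8, 14 | $2\tau=0$ | (6) with $(e,e')=(0,1),(0,4)$ |
| 9 | $3\tau=0$ | $u_7a$ |
| 10, 12 | $\tau=0$ | (6) with $(e,e')=(0,2),(1,2)$ |
| 11 | $2\tau=3\tau=0$ | $a^4b=bab^2=-ba^4$, and $u_7a^2$ |
| 13 | $\tau=0$ | $a^5b=-b(ba^2b)$ |

**Existence for $E_8$.** We must check (5), and $T(u_ew)=0$ for $e=6,7,8$ and all words $w$.

* For $s\le5$, condition (5) is the only condition.
* For $s=8$ and $p=2$, take $T=1$ on all words. Both $u_6a$ and $u_8$ have an even number of terms, and the sum in (5) is $2+8$.
* For $s=9$ and $p=3$, take $T(a^3b)=1$ and $T(b^3)=-1$. This kills $u_6b$ and $u_7a$, and the sum in (5) is $9-3$.
* For $s=14$ and $p=2$, take $T=0$ on the cyclic word $(a^2b)^2$, and $T=1$ on all others. The elements $u_6$ and $u_8$ have an even number of terms, none of which occurs cyclically in $(a^2b)^2$. For a word $w$ of degree 7, exactly one of the three terms of $u_7w$ is a rotation of $(a^2b)^2$. Finally, $(a^2b)^2$ is the only cyclic word with odd $\operatorname{per}$, so (5) holds.

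**Types $E_7$ and $E_6$.** We must also impose $u_5=0$ for $E_7$, and $u_4=u_5=0$ for $E_6$. By (F2), $s\le8$ and $s\le5$ respectively.

The trace of degree 5 disappears, because $T(u_5)=2\tau\neq0$. The trace of degree 8 survives for $E_7$, because $T(u_5b)=0$. The trace of degree 4 survives for $E_7$ but not for $E_6$, because $u_4=a^2$. The traces of degrees 2 and 3 always survive.

Each of these traces is nonzero on the corresponding $w_j$. This gives rows three to five.

For $E_6$ with $\rho\ne1$ and $j$ even, the degree $s$ is odd. The only possibility is $s=3$, $p=3$, $(j,m)=(2,1)$. This trace is $\rho$-invariant, since $T(xz^2)=T(xyx+xy^2)=T(xy^2)$. This gives the last row.

### 3.6. Type $E_6$ with $\theta\ne1$

Here $j$ is odd, $s\le5$, and $R=k\langle y,z\rangle/(y^3,z^3,(y+z)^2)$. Every $\theta$-trace is invariant under $\theta=\rho$.

A $\theta$-trace is a function on words that is constant on the orbits of twisted rotation. It must vanish on every orbit containing a word with a subword $y^3$ or $z^3$. The remaining conditions are $T((y+z)^2w)=0$, and by symmetry we may assume that $w$ is empty or starts with $y$.

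* For $s=2$, all four words form one orbit. The condition is $4T(yz)=0$.
* For $s=3$, only the orbit of $yzy$ remains. The condition for $w=y$ kills it.
* For $s=4$, only the orbit of $yzyy$ remains. The condition for $w=yy$ kills it.
* For $s=5$, two orbits remain, with values $\tau=T(yzyzy)$ and $\tau'=T(zyyzy)$. The word $w=yzy$ gives $\tau+\tau'=0$. The words $yyz$ and $yzz$ each give $2\tau'=0$, and $yyy$ gives no condition.

So a nonzero trace exists exactly when $p=2$ and $jm\in\{1,4\}$, and it is unique up to a scalar. This gives the sixth row and proves Proposition 2. ∎

We will use one further fact, read off from the table:
$$p\nmid j\quad\text{for every }j\in\mathcal J. \tag{7}$$

## 4. Isomorphism classes

### 4.1. A unipotent group action

Put $F=\Lambda/J^h$, and let $I\subset F$ be the mesh ideal. Choose a complement $W$ of $I$ spanned by paths, and identify $W$ with $A$ as a vector space. Put $X=\bigoplus_{j\geq1}X_j$ and $H=\bigoplus_{j\geq1} H_j$. For $f\in X$, let $I_f=(r_v+f_v)_v\subset F$. Then $F/I_f=A_f$ and $A_{c_j}=A^{(j)}$.

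The map $f\mapsto I_f$ is a bijection from $X$ to the set of ideals $I'$ with $\operatorname{gr}I'=I$. Indeed, $\operatorname{gr}I_f=I$ by Proposition 1. Conversely, if $\operatorname{gr}I'=I$, then $F=I'\oplus W$ compatibly with the radical filtration. So there is a unique $f\in X$ with all $r_v+f_v\in I'$, and $I_f=I'$ by dimension.

Let $U$ be the group of automorphisms of $F$ that fix the vertices and induce the identity on $J/J^2$. It is a connected unipotent group. Its coordinates of weight $j$ are the coefficients of paths of length $j\ell+1$ in the images of the arrows. Define an action on $X$ by
$$u(I_f)=I_{u\cdot f}.$$

This action is algebraic. To see this, choose a basis of $I$ consisting of elements $wr_vw'$ with $w,w'$ paths, and complete it by the path basis of $W$. Replacing each $wr_vw'$ by $u(w(r_v+f_v)w')$ is a unitriangular change of basis, polynomial in $(u,f)$. Its inverse is also polynomial, and $-(u\cdot f)_v$ is the $W$-component of $r_v$ in the new basis.

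Give an arrow *winding degree* 1 if it starts at a vertex $(i,t)$ with $\ell\mid t$, and winding degree 0 otherwise. If the lengths of two parallel paths differ by $j\ell$, their winding degrees differ by $j$. This grading defines an action of $\mathbb G_m$ on $F$ that normalizes $U$. It has weight $j$ on $X_j$ and on the weight $j$ coordinates of $U$. Equivariance gives
$$(u\cdot f)_j=f_j+\partial u_j+P_j(u_{<j},f_{<j}), \tag{8}$$
where $P_j$ is a polynomial that vanishes when $u_{<j}=0$.

In particular, $U$ acts on $X/X_{>j}$, and this action commutes with translations by $X_j$. Induction on the weight, using (8) and Proposition 2, also shows that every $U$-orbit meets
$$V=\bigoplus_{j\in\mathcal J}kc_j .$$
Let $O$ be the orbit of $0$ in $X$, and $O_j$ its orbit in $X/X_{>j}$. Recall that orbits of unipotent groups on affine varieties are closed (Kostant–Rosenlicht).

**Lemma 4.** (a) *If $j\in\mathcal J$ and $\lambda\neq0$, then $\lambda c_j\notin O_j$.*

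(b) *The codimension of $O_j$ is $\#\{i\in\mathcal J:i\le j\}$. The orbit map $U\to O$ is separable, and $T_0O=\operatorname{im}\partial$.*

*Proof.* (a) Consider the action of $\mathbb G_m\ltimes U$ on $X/X_{>j}$. The rank of the differential of the orbit map is constant along each orbit. At $0$, its image is $\operatorname{im}\partial$. At $\lambda c_j$, the Lie algebra of $U$ has the same image, because $U$ commutes with translation by $\lambda c_j$. The Lie algebra of $\mathbb G_m$ contributes the vector $j\lambda c_j$. By (7), this lies outside $\operatorname{im}\partial$. Hence the two ranks differ.

(b) Applying (a) to the lowest nonzero component of a vector shows that $O_j$ meets $V_{\le j}$ only in $0$. Therefore $\operatorname{codim}O_j\ge\dim V_{\le j}$. On the other hand, $T_0O_j$ contains $\operatorname{im}\partial$, which has codimension $\dim V_{\le j}$. Equality follows. Taking $j$ large gives the remaining assertions. ∎

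### 4.2. The stabilizer

Let $S\subset U$ be the stabilizer of $0$. It acts linearly on the normal space $T_0X/T_0O=H$. By separability, $\operatorname{Lie}S$ consists of all derivations in $\operatorname{Lie}U$ that preserve $I$.

To describe this action, regard $f\mapsto I_f$ as a map to a Grassmannian. Its differential at $0$ sends $f$ to the map
$$\varphi_f:I\to A,\qquad\varphi_f(wr_vw')=wf_vw'.$$
This identifies $X$ with the bimodule maps $I\to A$ of positive degree. The group $S$ acts on these maps by conjugation.

For a quotient of a path algebra, $HH^2$ is the space of bimodule maps from the ideal of relations to the algebra, modulo restrictions of derivations. Thus $H$ is the part of $HH^2(A)$ of positive degree. Under this identification, $D\in\operatorname{Lie}S$ acts by the Gerstenhaber bracket with the induced derivation of $A$.

**Proposition 5.** *For $j\in\mathcal J$, we have $\dim S\cdot[c_j]\ge\#\{i\in\mathcal J:i>j\}$.*

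*Proof.* Orbits are smooth. It therefore suffices to show that $[c_i]$ is tangent to $S\cdot[c_j]$ at $[c_j]$ whenever $i>j$ lies in $\mathcal J$. Such pairs occur only in the following cases:

* types A and D, with $p=2$;
* types $E_7$ and $E_8$, with $p=2$ and $m=1$;
* type $E_8$, with $p=3$ and $m\in\{1,2\}$.

**Step 1: central elements give tangent vectors.** Let $p=2$, so that $j$ is odd, and write $c=[c_j]$. Let $\zeta\in A$ be central and homogeneous of length $e\ell$, with $e>0$ even. We claim that $\zeta c$ is tangent to the orbit.

Let $E$ be the Euler derivation of the winding grading. Then $[E,c]=jc=c$ and $[E,\zeta]=e\zeta=0$. By (F2), the term in homological degree 3 of the minimal bimodule resolution of $A$ is generated in degree $h$. Since $A_d=0$ for $d>h-2$, the group $HH^3(A)$ vanishes in positive degrees. In particular $c\smile E=0$.

The Leibniz rule for the Gerstenhaber bracket [Ge] now gives
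$$0=[\zeta,c\smile E]=[\zeta,c]\smile E,\qquad[\zeta E,c]=\zeta[E,c]+[\zeta,c]\smile E=\zeta c .$$
The derivation $\zeta E$ lifts to an element of $\operatorname{Lie}S$. This proves the claim.

**Step 2: construction of central elements.** We keep $p=2$. A $\rho$-invariant central element of $\Pi$ of length $e\ell$, with $\rho^e=1$, lifts to a central element of $A$.

In type A, let $\zeta_0$ have at each vertex the common value of the loops ${\uparrow\downarrow}$ and ${\downarrow\uparrow}$, which is zero at the ends. It is central and $\rho$-invariant. By §3.2, multiplication by $\zeta_0^{(i-j)\ell/2}$ takes $[c_j]$ to $[c_i]$.

In type D, write $x=\beta\beta^*$ and $y=\gamma\gamma^*$. Let $\zeta_0$ have component $z^2=xy+yx$ at $o$, the square of the loop at each vertex of the $z$-arm, and components $\beta^*y\beta$ and $\gamma^*x\gamma$ at the two other leaves. The arm relations show that $\zeta_0$ commutes with every arrow, and it is $\rho$-invariant. It lengthens an alternating word by two letters. By §3.4, multiplication by $\zeta_0^{(i-j)m/2}$ takes $[c_j]$ to $[c_i]$.

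In type $E_8$ with $m=1$, consider $i=13$. Let $T$ be the trace on $\Pi$ of degree 28 from §3.5. It is nonzero on the socle of $e_o\Pi$. Suppose it is nonzero on the socle of $e_v\Pi$, and let $\beta:v\to w$ be an arrow. That simple socle lies in $\beta\Pi$, so rotation shows that $T$ is nonzero on the socle of $e_w\Pi$. Hence $T$ is nonzero on all these socles, and the form $T(ww')$ is non-degenerate.

The trace detecting $[c_j]$ therefore equals $T(\zeta\,\cdot)$ for a central element $\zeta$ of length $2(13-j)$. Thus $\zeta[c_j]$ is a nonzero multiple of $[c_{13}]$.

By Step 1, this settles types A and D, and the case $i=13$ of $E_8$.

**Step 3: the remaining pairs.** In every remaining case, $\rho=1$ and
$$jm+1=q',\qquad im+1=qq',\qquad m\mid q-1,$$
where $q,q'>1$ are powers of $p$. By (4), the map $f\mapsto\sum_v(-1)^{\chi(v)}[f_v]$ identifies each $H_e$ with the part of $\Pi/[\Pi,\Pi]$ of degree $2(em+1)$.

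We use Schedler's classes [Sch], together with a substitution modelled on coordinate changes of formal groups. Let $\mathcal P$ be the integral path ring of $\overline\Delta$, truncated at length $h$. The group $\mathcal P/[\mathcal P,\mathcal P]$ is free abelian on cyclic paths. Modulo $p$, the $p$-th power map is well defined and additive on this group. Since $[\omega]=0$, we may define
$$\gamma_q=[\omega^q]/p .$$

These classes are nonzero in $\Pi/[\Pi,\Pi]$ in all the degrees needed. Indeed, lift the values of the trace $T$ of §3.5 to integers, extend it by zero to the other cyclic words in $x,y$, and substitute $z=-x-y$. Under $\pi$, the components of $\omega$ vanish except at the ends of the arms, where they become $-x$, $-y$ and $x+y$. So the value of $T\pi$ on $\gamma_q$ is the sum in (5) divided by $p$. For $q=2,4,8,3,9$, this is respectively
$$T(a),\quad T(a^2),\quad T(a^4)+4T(ab^2),\quad T(b),\quad3T(a^3b)+T(b^3).$$
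Each is nonzero modulo $p$. Thus $\gamma_{q'}$ spans $H_j$, and $\gamma_{qq'}$ spans $H_i$.

Next we construct an automorphism $\psi$ of $\mathcal P/p\mathcal P$, fixing the vertices and with identity linear part, such that
$$\psi(\omega)=\omega+\omega^q .$$
Start with the identity and correct degree by degree. Both sides are sums of commutators and combinations of closed paths. The lowest term of the error therefore has the form
$$\sum_{\beta\text{ outward}}\bigl([\beta,w_\beta]+[w'_\beta,\beta^*]\bigr),$$
with $w_\beta$ parallel to $\beta^*$ and $w'_\beta$ parallel to $\beta$. Adding $w'_\beta$ to $\psi(\beta)$ and $w_\beta$ to $\psi(\beta^*)$ removes this term.

All these corrections have length congruent to 1 modulo $2(q-1)$. Since $m\mid q-1$, the automorphism lifts to an element $\psi\in U$. It satisfies $\psi(r_v)\equiv r_v$ modulo $I^2$. Hence $\psi\in S$, and it acts on $H$ through its natural action on $\Pi/[\Pi,\Pi]$.

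Finally, lift $\psi$ to $\mathcal P$, so that $\psi(\omega)=\omega+\omega^q+p\eta$. In the class $[\psi(\omega)^{q'}]$, the term linear in $\eta$ has coefficient $pq'$. Thus
$$[\psi(\omega)^{q'}]\equiv[(\omega+\omega^q)^{q'}]\pmod{p^2}.$$
The intermediate binomial coefficients are divisible by $p$. Dividing by $p$ and passing to $\Pi$, where $\omega=0$, gives
$$\psi(\gamma_{q'})=\gamma_{q'}+\gamma_{qq'} .$$
Conjugating $\psi$ by $\mathbb G_m$ shows that $S\cdot\gamma_{q'}$ contains the line $\gamma_{q'}+k\gamma_{qq'}$. This supplies the required tangent vector. ∎

### 4.3. The leading term determines the orbit

**Proposition 6.** *For $j\in\mathcal J$, the orbit $U\cdot c_j$ contains $c_j+X_{>j}$.*

*Proof.* Take the deformation of $X$ to the normal bundle of the smooth closed subvariety $O$ [Fu, §5.1]. This is a variety over $\mathbb A^1$ with a fibrewise action of $U$. Its fibre over $\varepsilon\ne0$ is $X$, and its fibre over $0$ is the normal bundle.

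The section $\varepsilon\mapsto\varepsilon c_j$ extends over $0$, with value the normal vector $[c_j]$ at $0\in O$. The orbit of this vector has dimension $\dim O+\dim S\cdot[c_j]$. Orbit dimension is lower semicontinuous, and the points $\varepsilon c_j$ with $\varepsilon\neq0$ are conjugate under $\mathbb G_m$. Lemma 4 and Proposition 5 therefore give
$$\dim U\cdot c_j\ \ge\ \dim O+\dim S\cdot[c_j]\ \ge\ \dim X-\#\{i\in\mathcal J:i\le j\}.$$

Let $Y\subset X$ be the inverse image of $c_j+O_j$. By (8), it contains $U\cdot c_j$. It is irreducible, and by Lemma 4 its dimension is the right side above. Since $U\cdot c_j$ is closed, it equals $Y$. ∎

## 5. Proofs of the main results

**Proof of Theorem A.** By Hanihara's theorem, Proposition 1 and §4.1, the algebras in question are the $A_f$ with $f\in X$, and the type is an invariant.

Using $U$, we may assume $f\in V$. If $f=0$, the algebra is $A$. Otherwise, use $\mathbb G_m$ to make the lowest component of $f$ equal to some $c_j$. Proposition 6 then gives $A_f\cong A^{(j)}$.

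To separate the algebras, it suffices to exclude an isomorphism $A_f\cong A^{(j)}$ with $f\in X_{>j}$. After composition with an inner automorphism, such an isomorphism permutes the vertex idempotents. It then lifts to an automorphism $u\gamma$ of $F$, with $u\in U$ and $\gamma$ preserving path length.

Passing to associated graded ideals gives $\gamma(I)=I$, so $\gamma$ permutes the $r_v$ up to scalars. Hence $\gamma(I_f)=I_{f'}$ for some $f'\in X_{>j}$. But then $u\cdot f'=c_j$, so $c_j\in O_j$. This contradicts Lemma 4(a). ∎

**Proof of Corollary B.** For (1), count the pairs $(j,m)$ in the table. For $p=5$ there are three. For $p=3$, the types with $\rho=1$ contribute $2+2+6$, and $E_6$ with $\rho\ne1$ contributes one. Part (2) follows from Theorem A and Muro's uniqueness theorem. For (3), the quiver $Q$ has $\ell|\Delta_0|/2$ vertices, each $\mathcal J$ is finite, and all the relations have coefficients in the prime field. ∎

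**Proof of Corollary C.** The basic algebra $B$ is twisted 3-periodic exactly when it is self-injective and $\Omega^3$ takes semisimple modules to semisimple modules. Indeed, over a self-injective algebra, $\Omega$ permutes the indecomposable non-projective modules.

This condition is Morita invariant. Since $K$ is perfect, it holds for $B$ if and only if it holds for $B\otimes_K\overline K$. The blocks of the latter are Galois conjugate, so none is simple. The first assertion now follows from Theorem A.

Bimodule periodicity is Morita invariant and is preserved by finite products. It descends from $\overline K$ to $K$ by the Noether–Deuring theorem. So it suffices to prove it for the algebras of Theorem A.

In characteristic zero these are mesh algebras, which are periodic [BBK, AS]. In characteristic $p$, each has a form $B_0$ over $\mathbb F_p$, which is twisted 3-periodic by Proposition 1(a). Thus $\Omega^3_{B_0^e}B_0\cong{}_1(B_0)_\sigma$. Since $B_0$ is a finite ring, $\sigma$ has finite order $N$. Therefore $\Omega^{3N}_{B_0^e}B_0\cong B_0$. ∎

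**Remark.** For the preprojective type $(\Delta,1,2)$, the number $1+|\mathcal J|$ equals the number of rational double points with graph $\Delta$ in Artin's list [Ar], in every characteristic. For example, it is $\lfloor n/2\rfloor$ for $D_n$ when $p=2$, and $5,3,2$ for $E_8$ when $p=2,3,5$. For $(A_{2n},\rho,1)$ and $p=2$, we recover the $n$ algebras of type $\mathbb L_n$ from [BES2]. Neither comparison is used in the proof.
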